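\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^2_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Itr}{\mathrm{I}^{\mathrm{tr}}_{\F}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Flat Legendre transforms in arbitrary degree]{Foliations of arbitrary degree on $\pp$ with a flat Legendre transform: the non-degenerate and the convex cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

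\begin{abstract}
We extend to every degree $d$ two parts of the classification of the foliations of degree three on $\pp$ with a flat Legendre transform. First, consider a foliation with a flat Legendre transform and non-degenerate singularities, having only finitely many lines that are inflectional at two points (this is automatic for $d=3$). We show that it is the Fermat foliation or one of three foliations of degrees $4$, $5$ and $7$. Second, we classify all convex foliations of all degrees. This solves a problem of Mar\'{\i}n and Pereira on reduced convex foliations, and shows that every convex foliation has a flat Legendre transform.
\end{abstract}
\maketitle

\section*{Introduction}

A generic line is tangent at $d$ points to a foliation $\F$ of degree $d$ on $\pp$. The curves dual to the leaves of $\F$ therefore form a $d$-web on the dual plane, the \emph{Legendre transform} $\Leg\F$. A web is \emph{flat} when the Blaschke curvatures of its $3$-subwebs add up to zero. We write $\mathbf{FP}(d)$ for the set of foliations of degree $d\geq3$ such that $\Leg\F$ is flat. Its study was started by Mar\'{\i}n and Pereira \cite{MP13}.

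A foliation is \emph{convex} if its inflection divisor, which has degree $3d$, consists of invariant lines. It is \emph{reduced convex} if moreover these $3d$ lines are distinct. Reduced convex foliations belong to $\mathbf{FP}(d)$ \cite[Theorem 2]{MP13}. The known ones are the Fermat foliation $\F_0^d$, the Hesse pencil $\F_H^4$, a Hilbert modular foliation $\F_H^5$, and a foliation $\F_H^7$ attached to the extended Hesse arrangement. They are given by
\begin{align*}
\omega_0^d&=(x^d-x)\dd y-(y^d-y)\dd x,\\
\omega_H^4&=(2x^3-y^3-1)y\,\dd x+(2y^3-x^3-1)x\,\dd y,\\
\omega_H^5&=(y^2-1)(y^2-(\sqrt5-2)^2)(y+\sqrt5x)\dd x-(x^2-1)(x^2-(\sqrt5-2)^2)(x+\sqrt5y)\dd y,\\
\omega_H^7&=(y^3-1)(y^3+7x^3+1)y\,\dd x-(x^3-1)(x^3+7y^3+1)x\,\dd y.
\end{align*}
Problem 9.1 of \cite{MP13} asks whether there are others.

Bedrouni and Mar\'{\i}n proved that $\mathbf{FP}(3)$ consists of sixteen orbits of $\mathrm{Aut}(\pp)$ \cite[Theorem A]{BM21a}. Only the orbit of $\F_0^3$ has non-degenerate singularities \cite[Theorem 6.1]{BM18}, and four orbits are convex \cite[Corollary C]{BM21a}. Convex foliations of degree $2$ are classified in \cite{FP15}. The reduced convex ones are known in degrees $4$ and $5$ \cite{BM20,BM21b}, and the homogeneous convex ones are listed up to degree $6$ \cite{BM20,BM21b,PF25}. To our knowledge, these low degrees are the only ones in which such classifications were available. Here we treat all degrees.

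Call a non-invariant line \emph{bi-inflectional} if it has a tangency of order at least $2$ with $\F$ at two distinct regular points.

\begin{thmalph}\label{A}
Let $\F$ be a foliation of degree $d\geq3$ on $\pp$ with non-degenerate singularities and only finitely many bi-inflectional lines. Then $\Leg\F$ is flat if and only if $\F$ is linearly conjugate to one of $\F_0^d$, $\F_H^4$, $\F_H^5$, $\F_H^7$.
\end{thmalph}

In degree $3$ there is no bi-inflectional line. In degree $4$ the hypothesis on these lines cannot be removed. Indeed, the orbit of $\F_0^4$ has codimension one in a component of $\mathbf{FP}(4)$ \cite[Theorem 3]{MP13}, and non-degeneracy is an open condition.

Recall that a foliation is \emph{homogeneous} if, in some affine chart, it is defined by a vector field $A\partial_x+B\partial_y$ with $A,B$ homogeneous of degree $d$. It is then convex exactly when the rational map $[A:B]$ of $\mathbb{P}^1_\C$ fixes each of its critical points \cite{BM18}. Such critically fixed maps are classified by the connected loopless graphs with $d-1$ edges on the oriented sphere \cite{CGNPP15,Hlu19}.

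\begin{thmalph}\label{B}
Up to automorphism of $\pp$, the convex foliations of degree $d\geq2$ are:
\begin{enumerate}
\item the reduced convex foliations $\F_0^d$, $\F_H^4$, $\F_H^5$, $\F_H^7$;
\item the homogeneous foliations attached to critically fixed rational maps of degree $d$;
\item the foliation $\F_1^d$ defined by $y^d\dd x+x^d(x\dd y-y\dd x)$.
\end{enumerate}
In particular, the answer to \cite[Problem 9.1]{MP13} is negative.
\end{thmalph}

Thus there are finitely many convex foliations in each degree, up to automorphism: $4$, $8$ and $17$ for $d=3,4,5$. The next statement was known for $d=3$ \cite{BFM14}.

\begin{coralph}\label{C}
Every convex foliation of degree $d\geq3$ on $\pp$ has a flat Legendre transform.
\end{coralph}

These results do not describe all of $\mathbf{FP}(d)$. We say nothing about non-convex foliations having a degenerate singularity or infinitely many bi-inflectional lines.

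In \S\ref{s2} we reduce Theorem \ref{A} to the reduced convex case, and in \S\ref{s3} we do the same for Theorem \ref{B}. In \S\ref{s4} we show that the invariant lines of a reduced convex foliation are the mirrors of a finite reflection group. These $3d$ lines have Hirzebruch's property: each meets the others in $d+1$ points. The Hermitian form attached to such an arrangement (Lemma \ref{herm}) comes from the work of Panov and de Borbon \cite{Pan09,dBP26}, and the form $\Omega$ used below is a Dunkl form in the sense of \cite{CHL05}. Real arrangements with this property are reflection arrangements \cite{Pan18,dB26}. As far as we know the complex case is open, and our proof makes essential use of the foliation.

\section{Preliminaries}

\subsection{Inflection divisor and invariant lines}\label{s11}
Let $\F$ be a foliation of degree $d\geq2$. It is given by a homogeneous vector field $X$ of degree $d$ on $\C^3$, defined modulo the radial field $\R$. The inflection divisor has equation $Q=\det(\R,X,DX\cdot X)$. It is the sum of a divisor supported on all the invariant lines and of a divisor $\Itr$ without invariant component \cite{Per01}. We denote by $m_s$ its multiplicity at a point $s$, and by $n_\ell$ its multiplicity along an invariant line $\ell$. The line is \emph{simple} if $n_\ell=1$ and \emph{multiple} otherwise.

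In an affine chart $\F$ is given by $v=A\partial_x+B\partial_y$ with $\gcd(A,B)=1$, and $Q$ becomes
\[Q(v)=A\,v(B)-B\,v(A)=A^3y'',\]
where $y''$ is computed along the leaves. One has $Q(gv)=g^3Q(v)$, and $Q(v)=0$ only if $v$ is tangent to a pencil of lines. Let $s=(0,0)$ be singular and let $v_\nu$ be the lowest homogeneous part of $v$, of degree $\nu=\nu(s)$. There are three cases.
\begin{itemize}
\item[(S1)] $Q(v_\nu)\neq0$. Then $m_s=3\nu-1$.
\item[(S2)] $v_\nu=gP$ with $P$ a constant vector field.
\item[(S3)] $v_\nu=g\R$. If $v_t$ is the first non-radial homogeneous part of $v$, the initial form of $Q$ is $(t+1-\nu)g^2\,\R\wedge v_t$.
\end{itemize}

Let $\ell=\{y=0\}$ be invariant, and write $A=Y(x)+O(y)$, $B=yK(x)+O(y^2)$. Put $Z(\ell,s)=\ord_sY$, so that $\sum_{s\in\ell}Z(\ell,s)=d+1$. We have
\[Q=yY(K^2+YK'-KY')+O(y^2).\]
Hence $\ell$ is multiple if and only if $K=0$ or $Y=(x-x_0)K$. Now $x-Y/K$ is the limit, as $y\to0$, of the point where $\ell$ meets the tangent line to $\F$ at $(x,y)$. So on a multiple line this limit is a fixed singular point $o$, the \emph{centre} of $\ell$. We have $K=0$ when $o$ is at infinity, and $o=(x_0,0)$ otherwise.

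We use the Baum--Bott, Camacho--Sad and tangency formulas \cite{Bru15}. If the singularities are non-degenerate, there are $d^2+d+1$ of them and $\sum\mathrm{BB}=(d+2)^2$. On an invariant line, $\sum\mathrm{CS}=1$. A reduced curve of degree $c$ without invariant component has $c(c+d-1)$ tangencies with $\F$.

\subsection{A necessary condition for flatness}
In the chart of lines $y=px-q$, the web $\Leg\F$ is given by
\[F(p,q,x):=B(x,px-q)-pA(x,px-q)=0,\qquad x=\dd q/\dd p.\]
The next lemma is a variant of the barycentre criterion of \cite[Theorem 1]{MP13}; see also \cite{BM22}.

\begin{lem}\label{bary}
Let $\F\in\mathbf{FP}(d)$ have non-degenerate singularities, and let $C$ be a component of $\Itr$. Suppose that the tangent line to $\F$ at a generic point of $C$ is not bi-inflectional and has a tangency of order exactly $2$ there. Let $x_0$ be the abscissa of this point and $x_1,\dots,x_{d-2}$ the other roots of $F$. Let $e=\dd q/\dd p$, computed along $C$. If the line at infinity is generic, then
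\begin{equation}\label{eqbary}
\sum_{i=1}^{d-2}\frac1{x_i-x_0}=\frac{d-2}{e-x_0}.
\end{equation}
\end{lem}

\begin{proof}
These tangent lines form a curve $q=h(p)$, and $e=h'(p)$. We have $e\neq x_0$ because $C$ is not invariant. In the coordinates $(p,t)$, where $t=q-h(p)$, the slopes of the web are the numbers $z=x-e$, with $x$ a root of $F$. Put $a=\partial_pz+z\partial_tz$.

The curvature of a $3$-subweb is $\dd\eta$, where $\dd\omega_1=\eta\wedge\omega_1$ for $\omega_1=(z_2-z_3)(\dd t-z_1\dd p)$ and its cyclic permutations. Solving, we get $\eta=P_1\dd p+P_2\dd t$ modulo a closed form, with
\[P_1=\sum_{\rm cyc}\Big(\partial_tz_1+\frac{a_1(z_2+z_3-z_1)}{(z_1-z_2)(z_1-z_3)}\Big),\qquad
P_2=-\sum_{\rm cyc}\frac{a_1}{(z_1-z_2)(z_1-z_3)}.\]

The surface $F=0$ is smooth over the regular points of $\F$. So the double root splits as $z_\pm=z_0\pm c\sqrt t+O(t)$, with $z_0=x_0-e$ and $c\neq0$. Then $a_\pm=\pm cz_0/(2\sqrt t)+O(1)$.

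Any other multiple root on $t=0$ is a singular point common to all the lines of the family, and it must have scalar linear part. It has abscissa $e$ and gives $\tau\geq2$ slopes $z=c_it^{1/\tau}+\cdots$, with distinct $c_i\neq0$. For these, $a=O(t^{2/\tau-1})$. The remaining slopes are holomorphic.

Hence $P_2=O(1/t)$ for every triple, and $P_1=o(1/t)$ unless the triple is $(z_+,z_-,z_i)$. In that case
\[P_1=\frac{z_0}{2t}\cdot\frac{x_i-e}{x_0-x_i}+o(1/t).\]
The sums of the $P_1$ and of the $P_2$ over all triples are meromorphic. So the curvature has a double pole along $t=0$ unless $\sum_i(x_i-e)/(x_0-x_i)=0$, which is \eqref{eqbary}.
\end{proof}

\section{Foliations of $\mathbf{FP}(d)$ with non-degenerate singularities}\label{s2}

\begin{pro}\label{p2}
Let $\F\in\mathbf{FP}(d)$ have non-degenerate singularities and finitely many bi-inflectional lines. Then $\F$ is reduced convex.
\end{pro}

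The proof rests on two lemmas, in which $\F$ is as in the proposition. Each invariant line carries $d+1$ singular points. It is simple, because on a multiple line every singular point other than the centre has a zero eigenvalue. Put $c=\deg\Itr$, so that there are $3d-c$ invariant lines.

Let $\mathcal B$ be the set of pairs $(s,\ell)$, where $s$ is a singular point with distinct eigenvalues and $\ell$ is a \emph{non-invariant} line through $s$ in an eigendirection. Let $\lambda(s,\ell)$ be the quotient of the other eigenvalue by the eigenvalue along $\ell$.

\begin{lem}\label{index}
$\sum_{\mathcal B}(1-\lambda)=cd$.
\end{lem}

\begin{proof}
We have $\sum(4-\mathrm{BB})=3d^2$. At a point with eigenvalue ratio $\lambda$, we have $4-\mathrm{BB}=(1-\lambda)+(1-1/\lambda)$, with one term for each eigendirection. Points with $\lambda=1$ contribute nothing. Each invariant line contributes $\sum(1-\mathrm{CS})=d$. So $3d^2=(3d-c)d+\sum_{\mathcal B}(1-\lambda)$.
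\end{proof}

\begin{lem}\label{ratio}
Let $(s,\ell)\in\mathcal B$. There is an integer $k$ with $3\leq k\leq d$ such that $\lambda(s,\ell)=\frac{k-2}{3(d-2)}$. Moreover $\Itr$ has a smooth branch tangent to $\ell$ at $s$, whose tangency order with $\F$ at $s$ is at least $k$.
\end{lem}

\begin{proof}
Take $s=(0,0)$, $\ell=\{y=0\}$, linear part $x\partial_x+\lambda y\partial_y$, and a generic line at infinity. Write $B(x,0)=bx^k+\cdots$ with $b\neq0$ and $2\leq k\leq d$. For the weights $(1,k)$, the initial form of $Q$ is
\[x\big((\lambda-1)(\lambda y+bx^k)+bkx^k\big).\]
So $Q$ has a smooth branch $y=O(x^k)$. It belongs to $\Itr$ and has tangency order at least $k$. At its point of abscissa $x_0\to0$, the tangent line to $\F$ satisfies
\[p\sim-\frac{bk}{\lambda-1}x_0^{k-1},\qquad q\sim\frac{b(1-k)}{\lambda}x_0^k,\qquad\text{whence}\quad e-x_0\sim-\frac{x_0}{\lambda}.\]
On this line, $F_{xx}(x_0)\sim bk(k-1)x_0^{k-2}$ and $F_{xxx}(x_0)/F_{xx}(x_0)=(k-2)/x_0+O(1)$. Lemma \ref{bary} applies, and the left side of \eqref{eqbary} is $-F_{xxx}(x_0)/3F_{xx}(x_0)$. Therefore $(k-2)/3=(d-2)\lambda$. Finally $k\geq3$ because $\lambda\neq0$.
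\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Suppose $c>0$. By Lemma \ref{ratio}, $0<\lambda\leq1/3$ on $\mathcal B$. So a singular point occurs in at most one pair, and Lemma \ref{index} gives $cd<\#\mathcal B\leq d^2+d+1$. Hence $c\leq d+1$. On the other hand, the tangency formula for the support of $\Itr$ gives $c(c+d-1)\geq3\,\#\mathcal B>3cd$, that is, $c>2d+1$. This contradiction shows that $c=0$.
\end{proof}

\section{Convex foliations with a multiple invariant line}\label{s3}

\begin{pro}\label{p3}
A convex foliation of degree $d\geq2$ which is not reduced is homogeneous or linearly conjugate to $\F_1^d$.
\end{pro}

In this section $\F$ is convex. We use the following fact twice.

\smallskip
$(\dagger)$ \emph{A rational function $H(x)$ whose derivative has no zero in $\C$ has at most one pole in $\C$.}
\smallskip

\noindent Indeed, let $H'=c\prod_{i=1}^r(x-x_i)^{-j_i-1}$ with $r\geq1$. Then $H-H(\infty)$ has degree $\sum j_i$ and vanishes at infinity to order $\sum j_i+r-1$, so $r=1$.

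\subsection{Newton polygons}
Let $s=(0,0)$ be a singular point on an invariant line $\ell=\{y=0\}$. Write
\[v=\sum x^iy^j(\alpha_{ij}\,x\partial_x+\beta_{ij}\,y\partial_y),\qquad i\geq-1,\ j\geq0,\]
and consider the Newton polygon of the exponents $(i,j)$ that occur. The minimum of $i+j$ is $\nu(s)-1$. The \emph{last vertex} is the vertex with $j=0$. An edge is \emph{steep} if it minimises $bi+aj$ for some coprime integers $a>b\geq1$. A vertex either minimises $i+j$, or lies above the face that does, or is the lower end of a steep edge.

\begin{lem}\label{edge}
Consider a steep edge with lower end $(i_0,j_0)$ and upper end $(i_0-Na,j_0+Nb)$. There is an integer $r$ with $2N\leq r\leq3N$ such that
\[m_s=3(i_0+j_0)+2-r(a-b),\qquad n_\ell=3j_0+1+rb.\]
If $j_0=0$, then $\ell$ is multiple, $s$ is its centre, and $a-b=1$.
\end{lem}

\begin{proof}
The part of $v$ on the edge is $v_0=x^{i_0}y^{j_0}(\alpha(u)x\partial_x+\beta(u)y\partial_y)$, where $u=y^b/x^a$ and $\max(\deg\alpha,\deg\beta)=N$. Put $\gamma=\beta-\alpha$. By convexity, the initial form of $Q$ for the weights $(b,a)$ is a multiple of the monomial $x^{m_s-n_\ell}y^{n_\ell}$.

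We first show that $\alpha\beta\gamma\neq0$. Otherwise $v_0$ is a multiple of $\partial_x$, $\partial_y$ or $\R$, by a polynomial having an irreducible factor $f=y^b-cx^a$, of multiplicity $\mu\geq1$ say. Pull $\F$ back by $(\varepsilon^bx,\varepsilon^ay)$. Then permute the homogeneous coordinates so that the limit pencil is that of $\partial_x$. We obtain $A_\varepsilon\partial_x+B_\varepsilon\partial_y$, with $A_\varepsilon,B_\varepsilon$ coprime in $\C[\varepsilon,x,y]$, with $B_0=0$, and with $f^\mu$ dividing $A_0$ exactly. The curve $f=0$ is not a line.

Expand the slope as $p=B_\varepsilon/A_\varepsilon=\sum_{t\geq1}p_t\varepsilon^t$. Some $p_t$ has a pole along $f=0$. If not, $A_\varepsilon$ would divide $B_\varepsilon$ in the completion of the local ring at the prime $(\varepsilon,f)$, hence in that ring, where it is not a unit. For the first such $t$, the product $A_0p_t$ is regular along $f=0$, so the pole has order at most $\mu$. In $y''=p_x+pp_y$, the coefficient of $\varepsilon^t$ is then non-zero with a pole of order at most $\mu+1$, and the earlier coefficients are regular. Since $\mu+1<3\mu$, the initial form of $Q=A_\varepsilon^3y''$ is divisible by $f$. This is absurd, as it is a monomial.

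Now $Q(v_0)=x^{3i_0+1}y^{3j_0+1}\Phi(u)$, where
\[\frac{\Phi}{\alpha\beta\gamma}=1+au\Big(\frac{\beta'}\beta-\frac{\gamma'}\gamma\Big)+bu\Big(\frac{\gamma'}\gamma-\frac{\alpha'}\alpha\Big).\]
At least two of $\alpha,\beta,\gamma$ have degree $N$, and $a\geq2$. So the right side is finite and non-zero at $u=\infty$. Hence $Q(v_0)$ is the initial form of $Q$, and $\Phi=cu^r$ with $r=\deg\alpha\beta\gamma\in[2N,3N]$. This gives the two formulas.

At most one of $\alpha,\beta,\gamma$ vanishes at $0$. So $\ord_0\alpha\beta\gamma\leq N<r$, and the right side vanishes at $u=0$. This forces $b\ord_0\alpha=1$ or $(a-b)\ord_0\gamma=1$. If $j_0=0$, then $n_\ell\geq3$. The case $\alpha(0)=0$ would give $\ord_sY\geq\ord_sK+2$, which is impossible on a multiple line. So $a-b=1$ and $\gamma(0)=0$. The latter gives $\ord_sY=\ord_sK+1$, so $s$ is the centre.
\end{proof}

\subsection{Singular points on a multiple line}
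Let $\ell=\{y=0\}$ have multiplicity $n\geq2$, and put its centre $o$ at infinity. Write $y''=h(x)y^n+O(y^{n+1})$. From $y''=Q/A^3$ we get
\begin{equation}\label{ordh}
\ord_sh=m_s-n-3Z(\ell,s)\quad(s\neq o),\qquad\ord_\infty h=m_o-3\big(Z(\ell,o)-1\big).
\end{equation}

\begin{lem}\label{mult}
The line $\ell$ carries at most one singular point $s\neq o$. If there is none, $h$ is constant. If there is one, then $\nu(s)=Z(\ell,s)$ and $h=c(x-x_s)^{-j}$ with $j\geq2$. In that case, either $j=n+1$, or $j\geq2\nu(s)$, or a steep edge ends at the last vertex for some invariant line through $s$.
\end{lem}

\begin{proof}
Let $s\neq o$ be singular on $\ell$. By Lemma \ref{edge} no steep edge ends at the last vertex, so $\nu=\nu(s)=Z(\ell,s)$. Since $K=0$, case (S3) is excluded. In case (S1), \eqref{ordh} gives $\ord_sh=-n-1$.

In case (S2), $v_\nu=g\partial_x$ with $y\nmid g$. An invariant line $\ell'\neq\ell$ through $s$ divides $g$, with some multiplicity $b'$. In the Newton polygon for $(\ell',s)$, the lowest term of $v_\nu$ lies in the row $j=b'-1$ and is transverse to $\ell'$. If $b'=1$, then $\ord Y\geq\ord K+2$ for $\ell'$, so $n_{\ell'}=1$. If $b'\geq2$, a steep edge with $Nb\leq b'-1$ ends at the last vertex, so $n_{\ell'}\leq3b'-2$. Therefore $\ord_sh=\sum n_{\ell'}-3\nu\leq-2$. If all the $b'$ equal $1$, then $\ord_sh\leq-2\nu$.

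So $h$ has a pole at each singular point of $\ell\setminus\{o\}$. By convexity it has no zero or pole elsewhere in $\C$. Write $B/A=\sum_{j\geq2}p_j(x)y^j$. The coefficient of $y^j$ in $y''$ is $p_j'+\sum_{i+i'=j+1}ip_ip_{i'}$. By induction $p_2,\dots,p_{n-1}$ are polynomials, so $h$ is the derivative of a rational function. We conclude by $(\dagger)$.
\end{proof}

\begin{lem}\label{nud}
If $\nu(s)=d$ at some point $s$, then $\F$ is homogeneous or linearly conjugate to $\F_1^d$.
\end{lem}

\begin{proof}
We have $v=v_d+f\R$ with $f$ homogeneous of degree $d$, and $v_d$ is not radial. In case (S1), $m_s=3d-1$, so some invariant line avoids $s$. Sending it to infinity makes $f=0$.

In case (S2), take $v_d=g\partial_x$. Then $f$ and $g$ are coprime, $y\nmid g$, and $Q=yg(gf_x-g_xf)$. The invariant lines through $s$ divide $yg$, so $(\dagger)$ applies to $f(x,1)/g(x,1)$. After a linear change, $g=x^d$ and $f=c_0x^d+c_1y^d$ with $c_1\neq0$. The map $(x,y)\mapsto(x,y)/(1+c_0x)$ removes $c_0$. Finally, $x^d\partial_x+c_1y^d\R$ defines a foliation conjugate to $\F_1^d$.
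\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
By Lemma \ref{nud} it suffices to find a point with $\nu=d$.

Suppose first that a steep edge ends at the last vertex for some pair $(\ell,o)$. By Lemma \ref{edge}, $\ell$ is multiple with centre $o$. The last vertex is $(Z(\ell,o)-1,0)$, so $\ord_\infty h=2-r\leq0$. By Lemma \ref{mult}, $h$ is constant and $Z(\ell,o)=d+1$. Thus $r=2$, $N=1$ and $m_o=3d$. The upper end of the edge has $i+j=d-1$. If it were the lower end of another steep edge, we would have $m_o\leq3(d-1)$. So $\nu(o)=d$.

Suppose now that this never happens, and let $\ell$ be a multiple line with centre $o$. Then $\nu(o)=Z(\ell,o)$. The term of the last vertex is radial, so (S2) does not hold at $o$.

In case (S1), $\ord_\infty h=2$. By Lemma \ref{mult}, $\ell$ carries exactly one other singular point $s$, and $Z(\ell,s)=1$. So $\nu(o)=d$.

In case (S3), a linear factor of $g$ would divide the initial form of $Q$. It would be an invariant line for which a steep edge ends at the last vertex. So $g$ is constant and $Z(\ell,o)=1$. By Lemma \ref{mult}, the other singular point of $\ell$ has $\nu=d$.
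\end{proof}

\section{Reduced convex foliations}\label{s4}

In this section $\F$ is reduced convex of degree $d\geq2$. We denote by $\A$ the set of its $3d$ invariant lines, regarded also as planes $H=\ker\ell_H$ of $\C^3$. Write $X(\ell_H)=K_H\ell_H$. Our goal is the following statement.

\begin{pro}\label{p4}
There is a Hermitian form on $\C^3$ for which every $H\in\A$ is the mirror of a unitary reflection of finite order preserving $\A$.
\end{pro}

\subsection{The Hermitian form and the vector field}
Given a Hermitian form, we take $\ell_H$ of norm one, with dual vector $e_H$. Then $P_H=e_H\otimes\ell_H$ is the orthogonal projection onto $H^\perp$. For $s\in\pp$, let $\Pi_s$ be the orthogonal projection onto $s^\perp$.

\begin{lem}\label{herm}
Each line of $\A$ carries $d+1$ distinct singular points, all of which are intersection points of $\A$. There is a Hermitian form such that, at every intersection point $s$,
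\begin{equation}\label{frame}
\sum_{H\in\A}P_H=d\,\mathrm{Id},\qquad\sum_{H\ni s}P_H=\frac{m_s}2\,\Pi_s.
\end{equation}
\end{lem}

\begin{proof}
We have $m_s\leq d+1$, since the tangency curve of $\F$ with a pencil of lines has degree $d+1$. Consider $\sum\log\|\ell_H\|^2$ as a function of a Hermitian form of determinant one on $(\C^3)^*$, with eigenvalues $e^{t_1}\geq e^{t_2}\geq e^{t_3}$. By compactness of the flag variety, it is at least
\[(2d-1)t_1+dt_2+t_3-\mathrm{const}=(d-1)(t_1-t_3)-\mathrm{const}.\]
So it has a minimum, and there the first identity holds. Consequently $\sum_{H\neq H'}\tr P_HP_{H'}=3d^2-3d$.

The Hermitian operator $\sum_{H\ni s}P_H$ has rank $2$ and trace $m_s$. Its square therefore has trace at least $m_s^2/2$, with equality only if the second identity holds. Also $\sum m_s(m_s-1)=3d(3d-1)$. Since a line carries at most $d+1$ singular points, $\sum m_s\leq3d(d+1)$. So
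\[3d^2-3d\geq\sum_s\Big(\frac{m_s^2}2-m_s\Big)\geq3d^2-3d,\]
and all these inequalities are equalities.
\end{proof}

Thus $Z(H,s)=1$ at each singular point $s\in H$, and $s$ is non-degenerate. Put $k_s=m_s-2$. We call $s$ \emph{double} if $k_s=0$, and \emph{radial} otherwise; in the second case its linear part is scalar. On each line $\sum k_s=2d-2$, so the line carries a radial point. By the Camacho--Sad formula it also carries a double point.

Let $\Omega=\sum_HP_H\,\dd\ell_H/\ell_H$, and let $\Omega_s$ be the sum restricted to $H\ni s$. Then $\Omega\wedge\Omega=\sum_s\Omega_s\wedge\Omega_s$. The form $\Omega_s\wedge\Omega_s$ comes from the plane $\C^3/s$, and its contraction with $\R$ is $[\frac{m_s}2\Pi_s,\Omega_s]=0$. So it vanishes. Hence the matrices $\Omega(a)$, $a\in\C^3$, commute. Note also that $\Omega(a)b=\Omega(b)a$ and $\Omega(\R)=d\,\mathrm{Id}$.

\begin{lem}\label{flat}
After adding a polynomial multiple of $\R$ to $X$, we have
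\begin{equation}\label{DX}
DX=\Omega(X)=\sum_HK_HP_H.
\end{equation}
\end{lem}

\begin{proof}
Put $N=DX-\Omega(X)$. It kills $\R$, so it induces a section $\bar N$ of $\mathrm{End}(T\pp)(d-1)$. Adding $f\R$ to $X$ subtracts $(d-1)f\,\mathrm{Id}$ from $\bar N$.

The field $\Omega(X)X=\sum K_{H'}^2P_{H'}\R$ is tangent to each $H\in\A$. Indeed, for $H'\neq H$ the restriction $K_{H'}|_H$ depends only on $s=H\cap H'$, and $\frac{m_s}2\Pi_s-P_H$ preserves $H$. So $\det(\R,X,NX)=cQ$ for a constant $c$.

Let $s=H\cap H'$ be a double point, and normalise $X$ to vanish at $s$. All the cofactors other than $K_H$ and $K_{H'}$ then vanish at $s$, and $e_H\perp e_{H'}$. Hence $\bar N(s)=0$, and the determinant vanishes to order at least $3$ at $s$. As $m_s=2$, we get $c=0$.

So $\bar N$ acts on the tangent bundle of $\F$ by a polynomial, which we can normalise to be $0$. Then $\bar N$ factors through the normal bundle $\mathcal O(d+2)$, and gives a section of $T\pp(-3)$. This section is zero. Thus $N=\R\otimes\theta$ for some $1$-form $\theta$.

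For constant vectors $a,b$ we have $\ell_H\partial_aK_H=\ell_H(DX\,a)-K_H\ell_H(a)$. Since the matrices $\Omega(\cdot)$ commute,
\[\partial_a(\Omega(X)b)-\partial_b(\Omega(X)a)=\Omega(b)Na-\Omega(a)Nb=d\,\big(\theta(a)b-\theta(b)a\big).\]
By symmetry of second derivatives, the left side equals $\partial_b(Na)-\partial_a(Nb)$. This is $\theta(a)b-\theta(b)a$ modulo $\R$. Since $d\neq1$, we get $\theta=0$.
\end{proof}

\subsection{Expansion along an invariant line}
Fix $H\in\A$, put $y=\ell_H$, and split $\C^3=H\oplus\C e_H$. From now on $s$ runs through the $d+1$ singular points of $H$. We also write $s$ for a unit linear form on $H$ vanishing at that point, and $e_s\in H$ for its dual vector.

The other lines through $s$ are $s+\gamma y=0$, where $\gamma$ runs through a set $\Gamma_s$ of $k_s+1$ numbers. Their projections are $(e_s+\bar\gamma e_H)\otimes(s+\gamma y)/(1+|\gamma|^2)$. Put
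\[M_j(s)=\sum_{\Gamma_s}\gamma^j,\qquad a_j(s)=\sum_{\Gamma_s}\frac{\gamma^j}{1+|\gamma|^2},\qquad b_j(s)=M_j(s)-a_j(s).\]
By \eqref{frame}, $a_1=0$ and $b_0=k_s/2$.

Write $X=X^H+y\kappa\,\partial_y$, with $X^H=\sum y^iX_i$ and $\kappa=\sum y^iK_i$. The cofactor of $s+\gamma y$ is $\kappa+\zeta_s/(s+\gamma y)$, where $\zeta_s=s(X^H)-\kappa s$. Expanding three blocks of \eqref{DX} in powers of $y$ gives
\begin{align}
\partial_yX^H&=\sum_s\sum_{j\geq2}(-y)^{j-1}a_j\,\zeta_s\,s^{-j}e_s,\label{E1}\\
y\,\partial_y\kappa&=\frac12\sum_sk_s\frac{s(X^H)}s+\sum_s\sum_{j\geq1}(-y)^jb_j\,\zeta_s\,s^{-j-1},\label{E2}\\
\dd_H\kappa&=-\sum_s\sum_{j\geq0}(-y)^jb_j\,\zeta_s\,s^{-j-2}\,\dd s.\label{E3}
\end{align}

On the plane $H$, with radial field $\R$, we use the notation
\begin{gather*}
Y=X_0,\quad K=K_0,\quad \tau=\tr DY,\quad\Delta=\det DY,\quad L=\tau-K,\quad\delta=\frac{d-1}d,\\
S=\R\wedge Y,\qquad W=\Delta-KL,\qquad z_s=Y(s)-Ks.
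\end{gather*}
Here $S$ is proportional to $\prod s$, and $Y(S)=\tau S$. By Cayley--Hamilton, $DY\cdot Y=\tau Y-\frac\Delta d\R$.

At $y=0$, \eqref{E2} reads $\sum k_sY(s)/s=0$. Applying $Y$ gives $\sum k_s(Y(s)/s)^2=-2\delta\Delta$. Then \eqref{E3} gives $Y(K)=\delta\Delta$. Since $X_1=0$ by \eqref{E1}, we have
\begin{equation}\label{Qexp}
Q=yS\Big(Y(\kappa)+\kappa\,\partial_y(y\kappa)-\tau\kappa+\frac\Delta d\Big)+O(y^3)=ySW+O(y^2).
\end{equation}
So $W$ is a non-zero multiple of $\prod s^{k_s}$, and
\begin{equation}\label{basic}
Y(W)=0,\qquad Y(z_s)=Lz_s-Ws.
\end{equation}

We record the local values at $s$. On the line $s=0$, write $Y=\theta\R$ and $Y(s)/s=\sigma$. Then $\sigma\neq\theta$, and $DY$ has eigenvalues $d\theta$ and $\sigma$. If $f$ is a homogeneous rational function of degree $n$ and order $o$ at $s$, then $Y(f)/f=(n-o)\theta+o\sigma$ at $s$. We apply this to $W$, noting that $K=\sigma$ at a radial point. At a double point we obtain
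\begin{equation}\label{dbl}
Y=0,\qquad\tau\neq0,\qquad KL=-W\neq0,\qquad Y(f)/f=o\tau.
\end{equation}
At a radial point, with $k=k_s\leq d-1$, there is $\epsilon\neq0$ such that
\begin{equation}\label{rad}
K=-(2d-2-k)\epsilon,\quad L=dk\epsilon,\quad\Delta=KL\neq0,\quad Y(f)/f=\big(nk-2(d-1)o\big)\epsilon.
\end{equation}
At a radial point $z_s$ has order at least $2$, so \eqref{basic} and \eqref{rad} give $\ord_sz_s=k_s+1$.

\begin{lem}\label{M1}
$M_1(s)=0$ for every $s$.
\end{lem}

\begin{proof}
Put $G_i=\sum_sM_1(s)z_s^i/s^{i+1}$ for $i=0,1,2$. At order one in $y$, \eqref{E2} gives $K_1=-G_1$. Then \eqref{E3}, evaluated on $Y$, gives $Y(G_1)=-G_2-KG_1$. Differentiating directly with \eqref{basic} gives
\[Y(G_1)=LG_1-WG_0-2G_2-2KG_1.\]
Finally $Q=ySW(1+yG_0)+O(y^3)$, so \eqref{Qexp} gives $Y(G_1)+(2K-L)G_1=-WG_0$.

These three equations yield $G_2=0$, $Y(G_1)=-KG_1$ and $WG_0=(L-K)G_1$. Apply $Y$ to the last one, using $Y(G_0)=-G_1-KG_0$. We obtain $G_1\cdot(W+Y(L-K))=0$. The second factor is non-zero at a double point. So $G_1=0$ and $G_0=0$.
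\end{proof}

The lemma holds for every line of $\A$. For the line $s+\gamma y=0$, use the orthogonal basis $(y-\bar\gamma s,\,s+\gamma y)$ of forms vanishing at $s$. The role of $\Gamma_s$ is then played by $\bar\gamma$ and the numbers $\bar\gamma+(1+|\gamma|^2)/(\gamma'-\gamma)$ with $\gamma'\neq\gamma$. Hence
\begin{equation}\label{equil}
\sum_{\gamma'\in\Gamma_s\setminus\{\gamma\}}\frac1{\gamma-\gamma'}=\frac{(k_s+1)\bar\gamma}{1+|\gamma|^2}\qquad(\gamma\in\Gamma_s).
\end{equation}
Multiplying by $\gamma^{j+1}$ and summing over $\gamma$, we get, for $j\geq1$,
\begin{equation}\label{aM}
2(k_s+1)\,a_j=(j+1)M_j-\sum_{0<i<j}M_iM_{j-i}.
\end{equation}

\subsection{Symmetry with respect to an invariant line}
Let $\Sigma_j=\{s:M_j(s)\neq0\}$, and let $p$ be the least $j\geq1$ with $\Sigma_j\neq\emptyset$. It exists because $H$ carries a radial point, and $p\geq2$ by Lemma \ref{M1}. We will show that $\Sigma_j=\emptyset$ whenever $p\nmid j$. \emph{Suppose not, and let $p'$ be the least exception.}

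For $i<p'$ with $p\nmid i$, \eqref{aM} gives $a_i=b_i=0$. Induction in \eqref{E1} and \eqref{E2} then gives $X_i=0$ and $K_i=0$. Fix $j\in\{p,p'\}$. In any decomposition $j=i+i'$ with $i,i'>0$, one of the summands is not a multiple of $p$. So \emph{no product of two terms of positive order contributes at order $j$}.

In particular, $a_j(s)\neq0$ exactly when $s\in\Sigma_j$. Put
\[\xi=\sum_sa_j\,s^{1-j}e_s,\qquad\eta=\sum_sa_j\,z_s\,s^{-j}e_s.\]
Equations \eqref{E1} and \eqref{E2} give
\begin{equation}\label{Ej}
jX_j=(-1)^{j-1}\eta,\qquad jK_j=\sum_s\Big(\frac{k_s}2\frac{s(X_j)}s+(-1)^jb_j\frac{z_s}{s^{j+1}}\Big).
\end{equation}

Next we use that $DX=\Omega(X)$ commutes with $\Omega(e_H)$. We have $y^2\Omega(e_H)e_H=T+y\phi\,e_H$, where
\[T=\sum_s\sum_{i\geq2}(-y)^ia_is^{1-i}e_s,\qquad\phi=1-\sum_s\sum_{i\geq1}(-y)^ib_is^{-i}.\]
The $H$-to-$H$ block of $y\,\Omega(e_H)$ is $T'=-\sum_s\sum_{i\geq2}(-y)^ia_is^{-i}e_s\otimes s$. Apply the commutation relation to $e_H$ and take the $H$-component:
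\[D_HX^H\cdot T+\phi\,y\partial_yX^H=T'\,y\partial_yX^H+\partial_y(y\kappa)\,T.\]
At order $j$ this is $(-1)^jDY\cdot\xi+jX_j=(-1)^jK\xi$. Together with the definition of $\xi$, it gives
\[DY\cdot\xi=\eta+K\xi,\qquad D\xi\cdot Y=-(j-1)\,DY\cdot\xi.\]

Consider the homogeneous rational functions
\[u=\frac{\R\wedge\xi}S,\qquad\rho=\rho_j=\frac{\R\wedge\eta}S,\qquad w=d\,\frac{Y\wedge\xi}S,\]
of degrees $1-j-d$, $-j$ and $-j$. The identity $\R\wedge DY\xi+d\,Y\wedge\xi=\tau\,\R\wedge\xi$ gives $w=Lu-\rho$. Differentiating along $Y$, we find
\begin{align}
Y(u)&=-(\delta L+jK)u-(j-\delta)\rho,\qquad\qquad Y(w)=-j\Delta u,\label{sys1}\\
Y(\rho)&=(\Lambda+jW)u-(j-\delta)L\rho,\qquad\qquad\Lambda:=Y(L)-\delta L^2.\label{sys2}
\end{align}
The polynomial $\Lambda$ does not depend on $j$. The function $u$ has order $-j$ at the points of $\Sigma_j$, and order at least $-1$ at the other points $s$.

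\begin{lem}\label{orders}
Let $j\in\{p,p'\}$.
\begin{enumerate}
\item If $s\notin\Sigma_j$ is radial, then $\rho_j\neq0$ and $\ord_s\rho_j=(j-1)k_s/2$.
\item If $s\in\Sigma_j$, then $k_s\geq j-1$. The poles of $\rho_j$ are simple, and occur only at points of $\Sigma_j$ with $k_s=j-1$.
\item If $\rho_j=0$, then $\Lambda=-jW$. Otherwise let $s\in\Sigma_j$ and $o=\ord_s\rho_j$. Then $\ord_s(\Lambda+jW)\geq j+o$, with equality unless $o=(j-1)k_s/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k=k_s$ and $o=\ord_su>-j$. By \eqref{rad} and \eqref{sys1}, $\rho/u$ takes the non-zero value $2(d-1)(o+j)\epsilon/(j-\delta)$ at $s$. So $\ord_s\rho=o$. Since $\Delta\neq0$ at $s$, the equation for $w$ shows that $\ord_sw=o$ and
\[\big(-jk-2(d-1)o\big)\Big(dk-\frac{2(d-1)(o+j)}{j-\delta}\Big)=jdk(2d-2-k).\]
The roots of this quadratic equation in $o$ are $-j$ and $(j-1)k/2$.

(2) By \eqref{Ej}, $\eta$ is polynomial. As $\ord_sz_s=k_s+1$, we get $k_s\geq j-1$ on $\Sigma_j$. The poles of $\rho$ are simple, and occur at the points $s$ where $s(X_j)$ does not vanish. This does not happen at a double point, because $X$ is tangent to the plane $s=0$. It does not happen when $k_s\geq j$, by the second equation of \eqref{Ej}. At the radial points outside $\Sigma_j$, apply (1).

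(3) This follows from \eqref{sys2}, since $Y(\rho)/\rho+(j-\delta)L$ takes the value $(d-1)\big((j-1)k_s-2o\big)\epsilon$ at $s$.
\end{proof}

\begin{lem}\label{trin}
If $p'=p+1$, no point with $k_s=p$ lies in $\Sigma_p\cap\Sigma_{p'}$.
\end{lem}

\begin{proof}
At such a point, Newton's identities show that $\Gamma_s$ is the set of roots of $t^{p+1}+\alpha t+\beta$, with $\alpha\beta\neq0$. Equation \eqref{equil} becomes
\[\gamma^p\big(p-(p+2)|\gamma|^2\big)=2\alpha|\gamma|^2.\]
So $\gamma^p/\alpha$ is real, and so is $\beta/(\alpha\gamma)=-1-\gamma^p/\alpha$. All the roots therefore lie on one real line through $0$. Then $M_2\neq0$, so $p=2$. The displayed equation now determines $|\gamma|$, which is impossible for three distinct points of a real line through $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
We derive a contradiction from the existence of $p'$. Since $\rho_j$ has degree $-j$, it is either zero or has at least $j$ poles.

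First, $\rho_{p'}\neq0$. Otherwise, by Lemma \ref{orders}, every radial point would lie in $\Sigma_{p'}$ and have $k_s>p-1$. Then $\rho_p$ would have no pole, so it would vanish. We would get $\Lambda=-pW=-p'W$, which is absurd.

Suppose that $\rho_p\neq0$. A pole of $\rho_p$ has $k_s=p-1$, so it lies outside $\Sigma_{p'}$ and is a zero of $\rho_{p'}$. Conversely, let $s$ be a pole of $\rho_{p'}$, so that $k_s=p'-1$. If $s\notin\Sigma_p$, it is a zero of $\rho_p$. If $s\in\Sigma_p$, then $k_s>p$ by Lemma \ref{trin}. Lemma \ref{orders}(3) for $p'$ gives $\ord_s(\Lambda+p'W)\geq k_s$, hence $\ord_s(\Lambda+pW)\geq k_s$. The same statement for $p$ shows that $\ord_s\rho_p$ equals $(p-1)k_s/2$ or is at least $k_s-p$. So again $s$ is a zero of $\rho_p$. Thus $\rho_p\rho_{p'}$ is a non-zero homogeneous polynomial of negative degree, which is absurd.

Suppose finally that $\rho_p=0$. Then every radial point lies in $\Sigma_p$, and $\Lambda=-pW$. By Lemma \ref{trin}, $p'\geq p+2$. Counting the poles of $\rho_{p'}$ gives
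\begin{equation}\label{big}
2d-2\geq p'(p'-1)\geq(p+2)(p+1).
\end{equation}
The polynomial $f=\delta L^2-pW=Y(L)$ is non-zero at the radial points, and $Y(f)=2\delta Lf$. At a double point it vanishes, to some order $o$. By \eqref{dbl}, we have there $K=-\delta L/p$ and $o\tau=2\delta L$. So
\[o=\frac{2p(d-1)}{(p-1)d+1}.\]
By \eqref{big}, $d>p+1$, so $2<o<2p/(p-1)$. As $o$ is an integer, $p=2$, $o=3$ and $d=7$. Then $p'$ is odd, so $p'\geq5$, contradicting \eqref{big}.

Hence $M_j(s)=0$ for all $s$ whenever $p\nmid j$. A finite set is determined by its cardinality and its power sums, so each $\Gamma_s$ is stable under the $p$-th roots of unity. The reflection $y\mapsto e^{2i\pi/p}y$ therefore preserves $\A$.
\end{proof}

\subsection{Proofs of the main results}

\begin{pro}\label{red}
Every reduced convex foliation of degree $d\geq2$ is linearly conjugate to one of $\F_0^d$, $\F_H^4$, $\F_H^5$, $\F_H^7$.
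\end{pro}

\begin{proof}
Let $G$ be the group generated by the reflections of Proposition \ref{p4}. Since $m_s\leq d+1<3d-1$, no point lies on all the lines of $\A$, or on all but one. So $G$ is irreducible, and $\A$ contains four lines in general position. Hence $G$ has finite image in $\mathrm{PGL}_3(\C)$. Its determinants form a finite group, so $G$ is finite.

Every mirror of $G$ belongs to $\A$. Indeed, the product of the equations of a $G$-orbit of mirrors is fixed by a reflection exactly when the mirror of that reflection is outside the orbit \cite[Ch.~6]{OT92}. For an orbit disjoint from $\A$, this product would be fixed by the generators of $G$ but not by $G$.

By Saito's criterion, the fields $\R$, $X$, $DX\cdot X$ show that $\A$ is free with exponents $(1,d,2d-1)$. By \cite{ST54} and \cite[Ch.~6]{OT92}, the irreducible reflection arrangements of rank three and their exponents are as follows, with $r\geq2$:
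\[\begin{array}{ll@{\qquad}ll}
G(r,1,3)&(1,r+1,2r+1)&G(r,r,3)&(1,r+1,2r-2)\\
G_{23}&(1,5,9)&G_{24}&(1,9,11)\\
G_{25}&(1,4,7)&G_{27}&(1,19,25)\\
G_{26}&(1,7,13)&&
\end{array}\]
Only the left column and $G(2,2,3)$ are possible. This leaves one arrangement for each $d$, and a second one for $d=4,5,7$. The arrangement determines $\F$, because two distinct foliations of degree $d$ are tangent along a curve of degree $2d+1<3d$. The known, pairwise non-conjugate examples of \cite{MP13} thus exhaust the list.
\end{proof}

Theorem \ref{A} follows from Propositions \ref{p2} and \ref{red}, the converse being \cite[Theorem 2]{MP13}. Theorem \ref{B} follows from Propositions \ref{p3} and \ref{red}; the foliation $\F_1^d$ is convex because its inflection divisor is $x^{d+1}y^{2d-1}=0$.

\begin{proof}[Proof of Corollary \ref{C}]
The Legendre transform is flat for reduced convex foliations \cite[Theorem 2]{MP13} and for homogeneous convex foliations \cite[Corollary 3.4]{BM18}. By Theorem \ref{B}, only $\F_1^d$ remains. In the chart of lines $py-qx=1$, its dual web is $p\,(\dd q/\dd p)^d=1$. This web consists of parallel lines in the coordinates $(p^{1-1/d},q)$, so it is flat.
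\end{proof}

\begin{prob}
Determine the foliations of $\mathbf{FP}(d)$ with non-degenerate singularities and infinitely many bi-inflectional lines. Do they exist for $d\geq5$?
\end{prob}

\end{document}
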